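\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand\sapp[2]{#1_{(#2)}}

\title{Almost all $B$-terms lack the $\rho$-property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A term $X$ has the $\rho$-property if the sequence $X,\ X\,X,\ X\,X\,X,\dots$ is eventually periodic up to $\beta\eta$-equality. Nakano conjectured that, among the terms built from $B=\lambda fgx.\,f\,(g\,x)$, exactly the monomials $B^nB$ have this property. We prove the ``only if'' direction for almost all $B$-terms: of the $4^{n-o(n)}$ normal forms with at most $n$ variables, at most $n^{O(\log n)}$ have the $\rho$-property. This follows from an explicit condition on the canonical representation of $X$ that forces the sequence to grow linearly. We also show that $(B^kB)^m$ lacks the property for all $k\ge0$ and $m\ge4096$, and that all sufficiently high powers of any $B$-term lack it.
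\end{abstract}

\section*{Introduction}

A \emph{$B$-term} is a term obtained by application from the composition combinator $B=\lambda fgx.\,f\,(g\,x)$. We write $X\circ Y$ for $B\,X\,Y$ and $X^j$ for the composition of $j$ copies of $X$. Repeated right application of $X$ produces the terms
\[
\sapp X1=X,\qquad \sapp X{t+1}=\sapp Xt\,X .
\]
This sequence may enter a cycle, as $\sapp B6=\sapp B{10}$ shows. In that case $X$ is said to have the \emph{$\rho$-property}.

Nakano~\cite{Nak08} conjectured that the $B$-terms with the $\rho$-property are precisely the monomials $B^nB$. Ikebuchi and Nakano~\cite{IN18,IN20} found the cycles for $n\le6$ by computer. In the other direction, they proved that the property fails for $(B^kB)^m$ when $k+2$ divides $m$, and for two further terms. Their method is to find a set of trees that contains every $\sapp Xt$ and in which the head variable has few arguments. Their examples account for $O(n\log n)$ of the exponentially many $B$-terms whose normal forms have at most $n$ variables. We know of no later published extension of this list.

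This paper makes two contributions. The first is a criterion that applies to almost every $B$-term: $X$ lacks the $\rho$-property as soon as the number of distinct degrees in its canonical representation exceeds a logarithmic threshold (Theorem~\ref{thm:main}). At most $n^{O(\log n)}$ terms with at most $n$ variables escape it (Corollary~\ref{cor:count}). The second concerns the opposite extreme of a single degree. We remove the divisibility hypothesis on $(B^kB)^m$ for all $m\ge4096$, uniformly in $k$ (Theorem~\ref{thm:pure}). Together, the two results show that only finitely many powers of any $B$-term can have the $\rho$-property (Corollary~\ref{cor:powers}).

The proofs need no description of the terms $\sapp Xt$. They rest on an inequality that limits how often the nodes of a forest can be linked again after being released (Section~\ref{sec:forest}). We do not settle the whole ``only if'' direction, since short terms such as $B^3$ are not covered, and we do not treat the ``if'' direction.

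\section{The $\rho$-property and polynomials}\label{sec:prelim}

Equality of terms means $\beta\eta$-equality, logarithms have base $2$, and intervals are sets of integers. We use one result of Ikebuchi and Nakano~\cite[Section~2.3]{IN20}, who relate it to a normal form of Curry: every $B$-term $X$ equals a unique \emph{decreasing polynomial}
\[
(B^{n_1}B)\circ(B^{n_2}B)\circ\dots\circ(B^{n_m}B),
\qquad m\ge1,\quad n_1\ge\dots\ge n_m\ge0 .
\]
The $n_i$ are the \emph{degrees} of $X$, and $m$ is its \emph{length}.

\begin{conj}[Nakano]\label{conj}
A $B$-term has the $\rho$-property if and only if its length is $1$.
\end{conj}

We put
\[
s(X)=\#\{n_1,\dots,n_m\},\qquad w(X)=m+n_1-n_m+1,
\]
and let $\ell(X)$ be the number of variables in the $\beta\eta$-normal form of $X$. If $X$ has the $\rho$-property, then $\ell(\sapp Xt)$ is bounded. We shall refute the property by bounding $\ell(\sapp Xt)$ from below.

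\section{Counting edges in forests}\label{sec:forest}

We first translate right application into an operation on forests. This is the tree representation of~\cite{IN20}, rearranged so that the nodes are the variables. We then prove the inequality on which both main theorems rest.

\subsection{Right application on forests}

A \emph{forest} has a node set $[a,\infty)$ and finitely many edges $(u,c)$ with $u<c$. We call $u$ the \emph{parent} and $c$ the \emph{child}. Each node has at most one parent, and we require that
\begin{equation}\label{eq:planar}
\text{if $(u,c)$ is an edge, then every node in $(u,c]$ has a parent $\ge u$.}
\end{equation}
Thus a node and its descendants form an interval, and no edge passes over a root.

For a node $u$ with children $c_1<\dots<c_d$, define the term $E_u=x_u\,E_{c_1}\cdots E_{c_d}$. Let $[a,q]$ contain all the edges, and let $r_0<\dots<r_j$ be its roots. The forest \emph{represents}
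\[
\lambda f\,x_a\dots x_q.\ f\,E_{r_0}\cdots E_{r_j}.
\]
Different choices of $q$ give $\eta$-equal terms. Taking $q$ to be the largest child gives the normal form.

Suppose that $X$ is represented by a forest on $[0,\infty)$. To \emph{lay $X$ on} consecutive roots $v_0<v_1<\cdots$ of another forest is to add the edge $(v_i,v_j)$ for every edge $(i,j)$ of $X$.

\begin{lem}\label{lem:rep}
Let $X$ be a $B$-term with degrees $n_1\ge\dots\ge n_m$.
\begin{enumerate}
\item $X$ is represented by a forest on $[0,\infty)$ in which node $j$ has $\#\{i:n_i=j\}$ children. All its edges lie in $[n_m,n_1+m]$.
\item Let $P$ be represented by a forest with roots $r_0<r_1<\cdots$. A forest for $P\circ X$ is obtained by laying $X$ on $r_0,r_1,\dots$. A forest for $P\,X$ is obtained by deleting the node $r_0$, with its edges, and laying $X$ on $r_1,r_2,\dots$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (2) holds for every term $X$ represented by a forest. Indeed, with $q$ large we have
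\[
P\circ X=\lambda f\vec x.\ X\,f\,E_{r_0}E_{r_1}\cdots,
\qquad
P\,X=\lambda\vec x.\ X\,E_{r_0}E_{r_1}\cdots .
\]
Reducing $X$ appends the new children as further arguments of their parents. In the second term, $x_{r_0}$ becomes the head variable, so the children of $r_0$ become roots.

For (1), the monomial $B^jB$ is represented by the single edge $(j,j+1)$. Compose the factors from left to right. When the $i$th factor is reached, all earlier edges have parents $\ge n_i$. Hence $r_{n_i}=n_i$, and this node gains one child. Finally, there are only $m$ non-roots, so $c\le u+m$ for every edge $(u,c)$.
\end{proof}

Fix $X$. Let $G_0$ be the edgeless forest on $[0,\infty)$, which represents $\lambda f.f$. \emph{Step $t$} turns $G_t$, with roots $t=r_0<r_1<\cdots$, into $G_{t+1}$ by deleting $t$ and laying $X$ on $r_1,r_2,\dots$. For $t\ge1$, the forest $G_t$ represents $\sapp Xt$.

\begin{lem}\label{lem:range}
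All endpoints of edges added in steps $0,\dots,T-1$ are less than $T+\ell(\sapp XT)$.
\end{lem}

\begin{proof}
Take such an edge $(u,c)$ with $c$ largest. If $u<T$, then $c$ lies in the first tree of $G_u$, and step $u$ adds edges beyond $c$. So $u\ge T$, the edge belongs to $G_T$, and $\ell(\sapp XT)\ge c-T+2$.
\end{proof}

\subsection{Linking processes}

We shall sometimes treat several steps as one, so we work in a slightly more general setting.

\begin{defi}
Let $L\ge2$. A \emph{linking process} with parameters $L,M,N$ starts from the edgeless forest on $[0,\infty)$ and makes $M$ \emph{moves}, with \emph{fronts} $0\le a_1<\dots<a_M$. Move $t$ first deletes all remaining nodes $\le a_t$, leaving a forest $H_t$. It then adds at most $L$ edges so that the result is again a forest. The endpoints of these edges must be roots of $H_t$ and less than $N$. The move is \emph{narrow} if they lie among $L$ consecutive roots of $H_t$.
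\end{defi}

An edge remains present until its parent is deleted, and during that time the subtree of its child does not change. Two edges are \emph{disjoint} if their intervals $(u,c]$ are disjoint.

A \emph{dyadic interval} has the form $[j2^i,(j+1)2^i)$ with $i,j\ge0$. If $j$ is odd, we call it a \emph{block of level $i$}. At most $N/2^i$ blocks of level $i$ meet $[0,N)$. We write $I^-$ and $I^+$ for the left and right halves of a dyadic interval $I$, so $I^+$ is a block. For $x<y$, let $I(x,y)$ be the smallest dyadic interval containing both. Then $x\in I(x,y)^-$ and $y\in I(x,y)^+$.

Consider an edge $(u,c)$ added in a move with front $a$.
\begin{itemize}
\item It is \emph{short} if $a<\min I(u,c)$. Its \emph{block} is then $I(u,c)^+$, which contains $c$.
\item Otherwise it is \emph{long}. Its \emph{block} is then $I(a,u)^+$, which contains $u$. This block lies within $I(u,c)^-$, so $c$ is beyond it.
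\end{itemize}
The \emph{level} of an edge is the level of its block. Put
\[
h=\lceil 8\log(8L)\rceil,\qquad R_i=2^{i/2}.
\]
An edge is \emph{low} if its level is less than $h$, and \emph{high} otherwise. Note that $h\ge32$, that $h+3\le9\log(8L)$, and that $R_i\ge(8L)^4$ for $i\ge h$.

\begin{thm}\label{thm:key}
For each narrow move of a linking process, choose a set of pairwise disjoint edges added in that move. Apart from low short edges, at most
\[
(h+3)M+N/L
\]
edges are chosen in total.
\end{thm}

The point is that $h$ does not depend on $M$ or $N$. We prove the theorem after three lemmas, the first of which handles low edges.

\begin{lem}\label{lem:low}
\leavevmode
\begin{enumerate}
\item A node is the child of at most one short edge of each level. In particular, there are at most $hN$ low short edges.
\item A long edge is determined by its child and its block.
\item Disjoint long edges added in the same move have distinct levels.
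\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $(u,c)$ is added first, and $(u',c)$ is added later with front $a'$. Then $a'\ge u$. If both edges are short and have the same level, then $I(u,c)=I(u',c)$, and $a'<\min I(u,c)\le u$. If both are long and have the same block $A$, then $a'<\min A\le u$. These contradictions prove (1) and (2). For (3), the front and the level determine the block $A$ of a long edge $(u,c)$, and $(u,c]$ contains $\max A+1$.
\end{proof}

\subsection{High short edges}

\begin{lem}\label{lem:short}
At most $M/L+N/(2L^2)$ narrow moves add two disjoint high short edges.
\end{lem}

\begin{proof}
Let $I$ be a dyadic interval such that $I^+$ has level $i\ge h$. An \emph{$I$-edge} is a short edge $(u,c)$ with $I(u,c)=I$. We first observe:
\begin{equation}\label{eq:future}
\parbox{.85\textwidth}{if an $I$-edge $(u,c)$ is added in move $t$, then every $I$-edge $(u',c')$ with $c'>c$ is added in move $t$ or later, and $c'$ is a root of $H_t$.}
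\end{equation}
Indeed, no node of $I$ is deleted before all $I$-edges have been added. Since $c\in(u',c']$ is a root of $H_t$, the edge $(u',c')$ has not been added earlier. A parent of $c'$ in $H_t$ would be $\ge c$, and so would still be there when $(u',c')$ is added.

An $I$-edge is \emph{late} if fewer than $R_i$ other $I$-edges have a larger child, and \emph{early} otherwise. There are at most $2R_i\cdot N/2^i=2N/R_i$ late edges of level $i$.

We say that a short edge $(u,c)$ \emph{obstructs} $I$ if it is present, $u<\min I\le c$, and $\min I^+$ lies in the subtree of $c$. In that case $I\subseteq I(u,c)^+$, and no node of $I^-$ is a root. The \emph{closing move} of an $I$-edge added in move $t$ is the first move $t'\ge t$ such that $a_{t'}\ge\min I$ or $I$ is obstructed at the end of $t'$. If there is none, we use $M+1$. The $I$-edges with a given closing move form a \emph{series}. Each series of $I$ begins after the preceding one has closed, and by~\eqref{eq:future} it has larger children.

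\medskip\noindent\emph{Step 1: the number $\sigma_i$ of series of level $i$ that contain an early edge satisfies}
\begin{equation}\label{eq:series}
\sigma_i\le LM/R_i+2N/2^i .
\end{equation}
For each $I$, at most one series contains both early and late edges. This accounts for at most $N/2^i$ series.

Now let $S$ be a series of $I$ with only early edges. Suppose that its edge with the largest child is added in move $t$. Later series of $I$ contain at least $R_i$ edges, and their children are roots of $H_t$. Since there are later series, $S$ is closed by an obstructing edge $e'=(u',c')$. This edge is not in $H_t$, which has a root in $I^-$, so it is added in move $t$ or later.

Put $J=I(u',c')$. Let $e''$ be the $J$-edge with the largest child, and let $t''\ge t$ be the move that adds it. The next series of $I$ cannot begin until $u'$ is deleted. So it begins when the front is at least $\min J$, and in particular after move $t''$. Let $z$ be the last node in the subtree of the child of $e''$. Either $e''=e'$, or that child lies beyond the subtree of $c'$. In both cases $z\ge\min I^+$.

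If $z>\max I$, then $I$ contains no root at the end of move $t''$. Hence at least $R_i$ edges with children in $I$ are added in moves $t,\dots,t''$. Different series of level $i$ give disjoint sets of such edges, so this happens for at most $LM/R_i$ series.

Otherwise $z\in I$, so $J$ and $i$ determine $I$. They also determine $S$, because no $J$-edge is added once the next series of $I$ has begun. As $J^+$ has level greater than $i$, this happens for at most $\sum_{j>i}N/2^j=N/2^i$ series. This proves~\eqref{eq:series}.

\medskip\noindent\emph{Step 2: counting pairs.}
In each move counted by the lemma, select high short edges $e_1=(u_1,c_1)$ and $e_2=(u_2,c_2)$ with $c_1\le u_2$. Set aside the pairs that contain a late edge. For a remaining pair, added in move $t$, put $I_j=I(u_j,c_j)$ and $p_j=\min I_j^+$. Let $S_j$ be the series of $e_j$, and let $t_j$ be its closing move.

By~\eqref{eq:future}, $H_t$ has at least $L$ roots in $I_1^+$ beyond $c_1$. Since the move is narrow, $u_2$ and $c_2$ lie in $I_1^+$, and hence $I_2\subseteq I_1^+$.

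\emph{Case $t_1\le t_2$.} By~\eqref{eq:future} and narrowness, fewer than $L$ edges of $S_1$ have their child in $(c_1,p_2)$. Once an edge of $S_1$ with child $\ge p_2$ has been added, $p_2$ has an ancestor in $I_1^-$. The path to that ancestor leaves $I_2$ by an edge inside $I_1$. This edge is short, because the front has not reached $I_1$, so it obstructs $I_2$. Edges of $S_1$ with child $\ge p_2$ can therefore be added only in move $t_1$. It follows that $e_1$ is among the $2L$ edges of $S_1$ with the largest children. Thus each series occurs as $S_1$ for at most $2L$ pairs in this case.

\emph{Case $t_1>t_2$.} Fix $S_2$ and consider all its pairs in this case. Their intervals $I_1$ all contain $I_2$ in their right halves, so distinct ones have disjoint left halves. At the end of move $t_2$, none of them is obstructed, and the front has reached none of them. Let $I^*$ be the largest. Let it come from a pair $(u_1^*,c_1^*),(u_2^*,c_2^*)$ added in move $t^*\le t_2$.

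For $I_1\ne I^*$, let $y$ be the least ancestor of $p_1$ in $I_1$ at the end of move $t_2$. Since $e_1$ is present, $y\in I_1^-\subseteq(I^*)^+$, and $y<p_2\le c_2^*$. The node $y$ has no parent in $I^*$, since the edge from such a parent would obstruct $I_1$. Hence it had none at any earlier time. By~\eqref{eq:planar}, it follows that $y>c_1^*$, and then that $y$ is a root of $H_{t^*}$. Distinct intervals $I_1$ give distinct nodes $y$. Since move $t^*$ is narrow, there are at most $L$ intervals $I_1$, including $I^*$.

For a fixed $I_1$, the edges $e_1$ have distinct children less than $p_2$. Applying~\eqref{eq:future} and narrowness to the earliest of these pairs shows that there are at most $L$ of them. Thus each series occurs as $S_2$ for at most $L^2$ pairs in this case.

We have $L^2+2L\le2L^2$, $4L^2\le R_i$ and $\sum_{i\ge h}1/R_i\le4/(8L)^4$. So the total number of selected pairs is at most
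\[
\sum_{i\ge h}\Bigl(\frac{2N}{R_i}+2L^2\sigma_i\Bigr)
\le\sum_{i\ge h}\frac{3N+2L^3M}{R_i}
\le\frac ML+\frac N{2L^2}.\qedhere
\]
\end{proof}

\subsection{High long edges}

For long edges we maintain a system of fences, spaced so widely that a narrow move cannot cross fences with two disjoint edges. When fences come too close together, we cancel some and pay in advance for the edges that may take advantage of this.

\begin{lem}\label{lem:long}
There is a set $U$ of at most $N/(2L)$ edges such that no narrow move adds two disjoint high long edges outside $U$.
\end{lem}

\begin{proof}
A block $I^+$ is \emph{current} in move $t$ if $a_t\in I^-$. The current blocks partition $(a_t,\infty)$. We order them from left to right, and their levels strictly increase in this order. If $A<A'$ are current in the same move, then $A'$ is current whenever $A$ is. A block of level $i$ is current during at most $2^i$ moves, which are consecutive. The block of a long edge is the current block containing its parent. From now on, we consider only current blocks of level at least $h$.

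A node $v>\max A$ is \emph{$A$-free} if it has no parent $\ge\min A$. Let $y(A)$ be the least $A$-free node. While $A$ is current, the set of $A$-free nodes can only shrink, and it loses a node only when that node becomes the child of a new edge. Condition~\eqref{eq:planar} gives:
\begin{equation}\label{eq:free}
\parbox{.85\textwidth}{if $A$ contains a root, then all $A$-free nodes are roots; if $A'>A$ contains an $A$-free node, then all $A'$-free nodes are $A$-free.}
\end{equation}

The \emph{fences} are the numbers $\max A+1$ for the blocks $A$ under consideration. Each block keeps a list of fences that it has \emph{cancelled}, which is empty when the block becomes current. We say that $A$ \emph{sees} a fence $b$ if $b>\max A$ and no block $A'\ge A$ has cancelled $b$. While $A$ is current, the set of fences it sees can only shrink.

In each move $t$, before edges are added to $H_t$, we examine the blocks $A\subseteq[0,N)$ from right to left. Let $i$ be the level of $A$, and let $g$ be the least fence greater than $y(A)$ that $A$ sees. Suppose that $A$ sees a fence $\le y(A)$, and that fewer than $R_i$ $A$-free nodes are less than $g$. Then $A$ \emph{acts}: it gives a \emph{ticket} to each of these nodes and cancels all fences in $(\max A,y(A)]$. Here $y(A)\le N$, so fences beyond $N$ are never cancelled and $g$ always exists. After the examination, the following holds:
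\begin{equation}\label{eq:spacing}
\parbox{.85\textwidth}{if a block $A\subseteq[0,N)$ of level $i$ sees fences $b\le y(A)<b'$, then at least $R_i$ $A$-free nodes are less than $b'$.}
\end{equation}
Let $U$ be the set of high long edges $(u,c)$ whose block sees no fence $\le c$ when the edge is added.

\medskip\noindent\emph{Step 1: no narrow move adds two disjoint high long edges outside $U$.}
Suppose that move $t$ adds such edges $(u_1,c_1)$ and $(u_2,c_2)$, where $c_1\le u_2$. Their blocks $A_1,A_2$ see fences $b_1\in(u_1,c_1]$ and $b_2\in(u_2,c_2]$, respectively. Let $r$ be the last root of $H_t$ before $b_1$, and let $A$ be the block containing $r$. Then $A_1\le A<A_2$ and $\max A<b_1$, so $A$ sees $b_1$. By~\eqref{eq:free}, $b_1\le y(A)$.

Since $u_2$ is a root, every block $A'$ with $A\le A'<A_2$ has $y(A')\le u_2$. No such block has therefore cancelled $b_2$. So $A$ sees $b_2$, and $b_2>y(A)$. By~\eqref{eq:spacing} and~\eqref{eq:free}, $H_t$ has at least $L$ roots strictly between $u_1$ and $c_2$. This contradicts narrowness.

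\medskip\noindent\emph{Step 2: the edges in $U$ are paid for by tickets.}
Let $(u,c)\in U$ have block $A$. When $A$ becomes current, it sees the fence $\max A+1\le c$. Consider the act after which, for the first time, $A$ sees no fence $\le c$. It is performed by a block $A'\ge A$, and it cancels a fence $b\le c$ that $A$ saw until then. Thus $\max A'<b\le y(A')$. The node $c$ is $A'$-free at this time, since it is a root when $(u,c)$ is added.

We claim that $A'$ sees no fence $b'$ with $y(A')<b'\le c$. The act would not cancel such a fence, so $A$ must already have ceased to see it. It would then have been cancelled by a block $A''$ with $A\le A''<A'$. But $\max A''<b<b'$, so $A''$ would have cancelled $b$ at the same time. This proves the claim.

Hence $c$ receives a ticket in this act. If $A'$ has level $i$, then $A$ is one of at most $i+1$ blocks $\le A'$ that are current at that time. By Lemma~\ref{lem:low}(2), the ticket accounts for at most $i+1$ edges of $U$.

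\medskip\noindent\emph{Step 3: a block $A$ of level $i$ acts at most $2i+2$ times.}
Suppose that $A$ acts $q\ge3$ times. At its $j$th act, let $y_j=y(A)$, and let $b_j\le y_j$ be a fence that it sees just before acting. Then
\[
b_1\le y_1<b_2\le y_2<\dots<b_q\le y_q\le N .
\]
Consider the move of act $q-2$, just after the examination. At this time $A$ sees both $b_{q-1}$ and $b_q$. Let $r\ge y_{q-2}$ be the last $A$-free node before $b_{q-1}$, and let $A'$ be the block containing $r$. The fences $b_1,\dots,b_{q-2}$ come from distinct blocks $A''$ with $A\le A''<A'$, so $A'$ has level at least $i+q-2$.

Since $\max A'<b_{q-1}$, the block $A'$ also sees $b_{q-1}$ and $b_q$. By~\eqref{eq:free} and the choice of $r$, we have $y(A')\ge b_{q-1}$. The node $y_{q-1}$ is already $A$-free, so $y(A')\le y_{q-1}<b_q$. Now~\eqref{eq:spacing} and~\eqref{eq:free} give at least $R_{i+q-2}$ $A$-free nodes less than $b_q$. None of them is $A$-free at act $q$. At most $L2^i$ edges are added while $A$ is current, so
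\[
2^{(i+q-2)/2}\le L2^i\le2^{3i/2}.
\]
Hence $q\le2i+2$.

\medskip
An act at level $i$ issues fewer than $R_i$ tickets. Using Steps 2 and 3, together with $2^{-i/8}\le1/(8L)$ for $i\ge h$, we obtain
\[
|U|\le\sum_{i\ge h}\frac N{2^i}\,(2i+2)\,R_i\,(i+1)
\le\frac N{4L}\sum_{i\ge32}(i+1)^2\,2^{-3i/8}\le\frac N{2L}.
\]
For the last inequality, the first term of the sum is below $0.27$ and the ratio of successive terms is below $0.82$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
The moves counted in Lemma~\ref{lem:short} add at most $M+N/(2L)$ edges. In any other narrow move, the chosen edges include at most one high short edge, at most $h$ low long edges by Lemma~\ref{lem:low}(3), and at most one high long edge outside $U$. Adding $|U|\le N/(2L)$ gives the bound.
\end{proof}

\paragraph{Comparison with bounds for rotations.}
Linking consecutive roots is a rotation in the usual binary encoding of a forest, and our sets of disjoint edges resemble the cascades of Sundar~\cite{Sun92}. Dividing the nodes into blocks, and separating links inside a block from links that leave it, is a familiar device in that subject; see Hart and Sharir~\cite{HS86} and Pettie~\cite{Pet08}. The bounds in these papers contain factors of inverse Ackermann type in the number of nodes. An unbounded factor would not suffice here, because $X$ is fixed while the number of nodes tends to infinity. The proof above avoids it by using the bound on \emph{all} edges added in a move, including those not chosen.

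\section{Results on $B$-terms without the $\rho$-property}\label{sec:results}

We apply Theorem~\ref{thm:key} in two ways. If $X$ has many distinct degrees, a single step supplies many disjoint edges. If it has only one, we collect disjoint edges from several steps.

\subsection{Terms with many distinct degrees}

\begin{thm}\label{thm:main}
For every $B$-term $X$ and every $T\ge1$,
\[
\ell(\sapp XT)\ \ge\ \Bigl(\frac{s(X)}{9\log(8w(X))}-2\Bigr)\,T .
\]
In particular, $X$ lacks the $\rho$-property if $s(X)>18\log(8w(X))$.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:rep} and~\ref{lem:range}, steps $0,\dots,T-1$ form a linking process with
\[
L=w(X),\qquad M=T,\qquad N=T+\ell(\sapp XT),
\]
and every move is narrow. For each degree $j$, the forest of $X$ has the edge $(j,j+1)$. The corresponding edges $(r_{j+1},r_{j+2})$ give $s(X)$ pairwise disjoint edges in every step. By Theorem~\ref{thm:key} and Lemma~\ref{lem:low}(1),
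\[
s(X)\,T\le hN+(h+3)T+N/L\le9\log(8L)\,\bigl(2T+\ell(\sapp XT)\bigr).\qedhere
\]
\end{proof}

The linear order of growth is best possible, since each application of $X$ increases $\ell$ by at most $\ell(X)$.

\begin{exa}
The term $\lambda f\,x_0\dots x_m.\,f\,(x_0\,(x_1\cdots(x_{m-1}\,x_m)\cdots))$ has degrees $m-1,\dots,1,0$. Here $s=m$ and $w=2m$, so the term lacks the $\rho$-property for every $m\ge212$.
\end{exa}

\begin{cor}\label{cor:count}
Let $n\ge3$. Up to equality, there are $\frac1n\binom{2n-2}{n-1}-1$ $B$-terms $X$ with $\ell(X)\le n$. At most $n^{36\log(16n)}$ of them have the $\rho$-property.
\end{cor}

\begin{proof}
A forest is determined by the numbers of children of its nodes. So by Lemma~\ref{lem:rep}(1), every forest with at least one edge represents a $B$-term. The terms with $\ell(X)\le n$ thus correspond to the ordered forests on $n-1$ nodes other than the edgeless one, which gives the Catalan count.

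For such a term, every degree and the length are less than $n$, so $w(X)\le2n$. If it has the $\rho$-property, then $s(X)\le18\log(16n)$. It is then specified by $\lfloor18\log(16n)\rfloor$ pairs in $[0,n)^2$, each giving a degree and its multiplicity, where multiplicity $0$ is used for padding.
\end{proof}

\subsection{Powers of $B$-terms}

As in~\cite{IN20}, powers of a monomial are handled with the help of a congruence. We work modulo the exponent $m$ instead of modulo $k+2$, so no relation between $k$ and $m$ is needed.

\begin{thm}\label{thm:pure}
For all $k\ge0$ and $m\ge4096$, the term $X=(B^kB)^m$ lacks the $\rho$-property.
\end{thm}

\begin{proof}
Write $r_0(t)<r_1(t)<\cdots$ for the roots of $G_t$. Step $t$ makes the $m$ roots following $u_t=r_{k+1}(t)$ children of $u_t$. The number of children of every node is a multiple of $m$, so the size of every tree is $1$ modulo $m$. Hence
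\begin{equation}\label{eq:mod}
r_i(t)\equiv t+i\pmod m .
\end{equation}

Put $K=\lfloor m/2\rfloor$, and let $T$ be a positive multiple of $K$. Divide steps $0,\dots,T-1$ into \emph{rounds} $[q-K,q)$, where $q=K,2K,\dots,T$. Call a step $t$ of such a round \emph{far} if $u_t\ge q$. The forest $G_q$ is obtained from $G_{q-K}$ by deleting the nodes less than $q$, which leaves a forest $H$, and adding the edges of the far steps. The endpoints of these edges are roots of $H$. Thus the rounds are the moves of a linking process with
\[
L=2m^2,\qquad M=T/K,\qquad N=T+\ell(\sapp XT).
\]

\emph{At least half of the steps of each round are far.} If $t$ is not far, then $t'=u_t$ is a later step of the same round. The first tree of $G_{t'}$ has more than $m$ nodes, so $t'$ is far. By~\eqref{eq:mod}, the map $t\mapsto u_t$ is injective on the round.

\emph{The far steps of a round give disjoint edges.} For a far step $t$, let $c_t=r_{k+1+K}(t)$ and $e_t=(u_t,c_t)$. Let $t'>t$ be another far step of the round. In $G_{t'}$, the interval $[u_t,c_t]$ lies in a single tree. Since $u_t$ was a root of $G_t$, the root of this tree is $u_\tau$ for some $\tau\in[t,t')$. If $u_\tau=r_{k+1+j}(t')$ with $0\le j\le K$, then~\eqref{eq:mod} shows that $m$ divides $t'-\tau+j$. This is impossible, because $0<t'-\tau+j<2K\le m$. So the tree does not meet $[u_{t'},c_{t'}]$, and $e_t$ and $e_{t'}$ are disjoint.

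\emph{At least half of the moves are narrow.} For a round $[q-K,q)$, let $D$ be the number of edges of $G_{q-K}$ with parent less than $q$. No edge is counted for two rounds, so the sum of these numbers is at most $mT=mKM$. Hence $D\le2mK$ for at least half of the rounds.

In such a round, let $v=r_i(t)$ be an endpoint of an edge added in a far step $t$, so that $k+1\le i\le k+1+m$. At most $K$ of $r_0(t),\dots,r_{i-1}(t)$ are less than $q$, and the others are roots of $H$. Any further root of $H$ before $v$ has a parent in $G_t$. The edge from that parent is either one of the $D$ edges just counted or one of the $mK$ edges added during the round. The number of roots of $H$ before $v$ therefore lies between $k+1-K$ and $k+1+m+3mK$. This range contains $3mK+m+K+1\le L$ integers, so the move is narrow.

Now choose the edges $e_t$ in all narrow moves. There are at least $T/4$ of them. If $e_t$ is low and short, then so are all $K$ edges $(u_t,c)$ with $c\le c_t$ that step $t$ adds, because $I(u_t,c)\subseteq I(u_t,c_t)$. By Lemma~\ref{lem:low}(1), at most $hN/K$ chosen edges are low and short. Theorem~\ref{thm:key} gives
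\[
\frac T4\le\frac{hN}K+\frac{(h+3)T}K+\frac NL
\le\frac{18\log(4m)}K\,\bigl(2T+\ell(\sapp XT)\bigr),
\]
where we used $h+3\le9\log(16m^2)$. Therefore
\[
\ell(\sapp XT)\ge\Bigl(\frac K{72\log(4m)}-2\Bigr)T .
\]
For $m\ge4096$ we have $K>144\log(4m)$, so $\ell(\sapp XT)$ is unbounded.
\end{proof}

\begin{cor}\label{cor:powers}
For every $B$-term $X$, only finitely many of the powers $X^j$ have the $\rho$-property.
\end{cor}

\begin{proof}
If $s(X)=1$, apply Theorem~\ref{thm:pure}. Otherwise the degrees of $X$ satisfy $n_m<n_1$. By Lemma~\ref{lem:rep}(2), the forest of $X^j$ is obtained from the edgeless one by laying $X$ on the roots $r_0,r_1,\dots$ a total of $j$ times. Let $v_i$ be the root $r_{n_1}$ just before the $i$th time. It gains a child, so it is a degree of $X^j$. At the same time, $r_{n_m+1}\le v_i$ ceases to be a root, so $v_{i+1}>v_i$. Thus $s(X^j)\ge j$.

On the other hand, $X^j$ has length $jm$, and its degrees are at most $v_j\le n_1+jm$. So $w(X^j)\le2jm+n_1+1$, and Theorem~\ref{thm:main} applies for all large $j$.
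\end{proof}

\section{Possible approaches to the remaining terms}

The proof of Theorem~\ref{thm:main} never uses the fact that the same term is applied at each step. It gives the same bound for any product $X_1\,X_2\cdots X_T$, with $s(X)$ replaced by $\min_i s(X_i)$ and $w(X)$ by $\max_i w(X_i)$.

Products of arbitrary non-monomials, however, can cycle. Let
\[
P=(B^{12}B)^2\circ(B^9B)^2\circ(B^6B)^2\circ(B^3B)^2\circ B^6 .
\]
Three uses of Lemma~\ref{lem:rep}(2) give
\[
P\;B^2\;(B\,B)^2\;B^2=P,
\]
although each of the three arguments has length $2$. A proof of the whole ``only if'' direction of Conjecture~\ref{conj} must therefore use more than the length of the term applied at each step. Congruence~\eqref{eq:mod} is one way to exploit the repetition of a single term. A substitute for it when there are a few distinct degrees would be a natural next step.

\section{Concluding remark}

Table~\ref{tbl} places our results beside the earlier ones. Any counterexample to the ``only if'' direction of Conjecture~\ref{conj} has at most $18\log(8w(X))$ distinct degrees, and if it has only one, its length is less than $4096$. We have not optimized these constants. We do not expect that doing so would reach the smallest undecided terms, such as $B^3$ and $(B\,B)\circ B$.

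\begin{table}[ht]
\centering
\caption{$B$-terms shown to lack the $\rho$-property}\label{tbl}
\medskip
\begin{tabular}{@{}ll@{}}
\toprule
$(B^kB)^m$ with $k+2$ dividing $m$ & \cite{IN20}\\
$(B^2B)^2\circ(B\,B)^2\circ B^2$ and $(B\,B)^3\circ B^3$ & \cite{IN20}\\
\midrule
every $X$ with $s(X)>18\log(8w(X))$ & Theorem~\ref{thm:main}\\
all but $n^{O(\log n)}$ of the terms with at most $n$ variables & Corollary~\ref{cor:count}\\
$(B^kB)^m$ with $k\ge0$ and $m\ge4096$ & Theorem~\ref{thm:pure}\\
$X^j$ for every $X$ and all sufficiently large $j$ & Corollary~\ref{cor:powers}\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
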